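# The Frame Theorem by Hybrid Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Frame Theorem of Murali, Peña, Löding, and Madhusudan, which states that a formula or term of Frame Logic keeps its value when the heap is mutated outside its support. The original proof compares two transfinite fixpoint constructions stage by stage. Ours uses no stages and no ordinals. We prove one locality lemma in which no recursive definition is unfolded, and apply it three times, replacing first the heap, then the supports, and then the inductive relations. The proof covers the whole logic, over universes of any cardinality. The only external result it uses is Tarski's fixpoint theorem.

## 1 Introduction

Local reasoning about heap-manipulating programs rests on the principle that an assertion survives any update to memory on which it does not depend. Separation logic [9] builds this principle into its connectives. *Frame Logic* (FL), due to Murali, Peña, Löding, and Madhusudan [7], instead adds to first-order logic with recursive definitions a term $\mathit{Sp}(\alpha)$ denoting the *support* of $\alpha$. Their Frame Theorem [7, Section 3.5] says that mutations outside the support leave the value of $\alpha$ unchanged. It is the central result about the logic, and the frame rule of their program logic rests on it.

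The difficulty lies in recursion. The supports form one least fixpoint. The inductive relations form a second, whose equations can refer to the supports negatively. A mutation can change both fixpoints, and one has to show that certain entries stay the same. The proof in [7] does this by transfinite induction along the two constructions, with structural inductions nested inside each stage.

Can the two models be compared without looking at how they were constructed? We show that they can, by evaluating formulas in *hybrid* models that need not satisfy the recursive equations at all. Write the models before and after the mutation as $(P,S,I)$ and $(P',S',I')$, listing the first-order structure, the supports, and the inductive facts. Call a fact *safe* if its support lies in the unchanged part of the heap. We compare $(P,S,I)$ in turn with

$$
(P',\,S,\,I), \qquad (P',\,S',\,I\cup\{\text{unsafe facts}\}), \qquad (P',\,S',\,I').
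$$

The first comparison shows that the relevant supports are preserved. The second shows that the safe facts are preserved: once every unsafe fact is declared true, the mutated definitions can derive nothing new. The third comparison is the theorem.

Our contributions are:

- A complete proof of the Frame Theorem, as stated in [7], with a single structural induction and none of the lemmas of [7].
- A field-sensitive strengthening that follows from the same argument.

Section 2 recalls the logic, and Section 3 proves the theorem. Section 4 compares the two proofs and gives the strengthening. Section 5 discusses earlier work, and Section 6 concludes.

## 2 Background: Frame Logic and Least Fixpoints

The definitions in this section are those of [7], in more compact notation.

### 2.1 Syntax

The signature is many-sorted. It has a foreground sort of *locations*, a sort of *sets* of locations, and further background sorts. The only symbols involving the set sort are $\in$, $\cup$, $\cap$, complement, and $\emptyset$. Some function symbols are *mutable*, and each of these has at least one location argument. Relation symbols are either ordinary or *inductive*. Terms and formulas, together called *expressions*, are given by

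$$
\begin{aligned}
t &::= c \mid x \mid f(\bar t) \mid \mathit{ite}(\gamma: t,t) \mid \mathit{Sp}(t) \mid \mathit{Sp}(\varphi),\\
\varphi &::= \top \mid \bot \mid t=t \mid R(\bar t) \mid \varphi\wedge\varphi \mid \neg\varphi \mid \mathit{ite}(\gamma:\varphi,\varphi) \mid \exists y:\gamma.\,\varphi .
\end{aligned}
$$

Terms $\mathit{Sp}(\cdot)$ have the set sort. A *guard* $\gamma$ is a formula with no inductive relation and no term of the set sort.

Each inductive relation $R$ has no argument of the set sort, and has a definition $R(\bar x):=\rho_R$ whose free variables are among $\bar x$. In $\rho_R$, inductive relations occur only inside $\mathit{Sp}$ or under an even number of negations. Definitions may be mutually recursive.

Every function that takes a set also returns a set, and guards contain no set terms. So a term of any other sort has no subterm of the set sort. Hence guards, arguments of mutable functions, and arguments of inductive relations are all *plain*, meaning that they contain neither $\mathit{Sp}$ nor an inductive relation.

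### 2.2 Models and Frame Models

Fix a universe for each sort, that of the set sort being the powerset of the locations. An *instance* is a pair $(e,\nu)$ of an expression and a variable assignment. A *fact* is a formal atom $R(\bar u)$, where $R$ is inductive and $\bar u$ is a tuple of elements of the right sorts. A *model* is a triple $(P,S,I)$ in which

- the *pre-model* $P$ interprets the constants, functions, and ordinary relations, respecting the background theories;
- $S$ is an arbitrary map from instances to sets of locations;
- $I$ is an arbitrary set of facts.

In a model, each instance has a *value*, which is an element or a truth value. The value of $(\mathit{Sp}(e),\nu)$ is $S(e,\nu)$. An inductive atom whose arguments have values $\bar u$ is true iff the corresponding fact $R(\bar u)$ is in $I$. The construct $\mathit{ite}$ is if-then-else, $\exists y:\gamma.\,\varphi$ means $\exists y.\,\gamma\wedge\varphi$, and the other constructs are standard. Thus evaluation only looks up entries of $S$ and $I$, and never unfolds a definition. The value of a plain expression depends on $P$ and $\nu$ alone.

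The intended supports are specified in [7, Figure 2] by one equation per construct. All these equations have the form

$$
S(p)\;=\;\mathit{rd}_P(p)\;\cup\bigcup_{q\in \mathit{ch}_P(p)} S(q). \tag{1}
$$

If $p=(f(\bar t),\nu)$ with $f$ mutable, the set of *reads* $\mathit{rd}_P(p)$ consists of the values of the location arguments among $\bar t$. For every other instance it is empty. The set of *children* $\mathit{ch}_P(p)$ is given in Figure 1. Both sets are determined by $P$, since only plain expressions are evaluated to compute them.

| Expression $e$ | Children of $(e,\nu)$ |
|---|---|
| $\mathit{ite}(\gamma:e_1,e_2)$ | $(\gamma,\nu)$; also $(e_1,\nu)$ if $(\gamma,\nu)$ is true, and $(e_2,\nu)$ otherwise |
| $\exists y:\gamma.\,\varphi$ | $(\gamma,\nu[y\leftarrow u])$ for all $u$; also $(\varphi,\nu[y\leftarrow u])$ for those $u$ that make the guard true |
| $R(\bar t)$, $R$ inductive | each $(t_i,\nu)$; also $(\rho_R,\nu[\bar x\leftarrow\bar u])$, where $\bar u$ is the value of $\bar t$ |
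| any other, including $\mathit{Sp}(e')$ | $(e',\nu)$ for each immediate subexpression $e'$ |

*Figure 1. The children of an instance.*

The inductive definitions determine an operator on sets of facts:

$$
\Phi_{P,S}(J)\;=\;\{\,R(\nu(\bar x)) \;:\; R \text{ inductive},\ \nu \text{ an assignment},\ (P,S,J),\nu\models\rho_R\,\}.
$$

This operator is monotone, because the values of terms and guards do not depend on $J$, and all other occurrences of inductive relations are positive. We use the following classical result.

**Tarski's theorem** [10]**.** *A monotone operator $\Phi$ on a powerset has a least fixpoint, and this fixpoint is contained in every $J$ with $\Phi(J)\subseteq J$.*

A model $(P,S,I)$ is a *frame model* if $S$ is the pointwise least solution of (1) and $I$ is the least fixpoint of $\Phi_{P,S}$. The definition in [7] asks for minimal solutions. This is equivalent, since least solutions exist by Proposition 1 below and Tarski's theorem.

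Let $X$ be a set of locations. A pre-model $P'$ is a *mutation* of $P$ if the two differ at most on mutable functions. The mutation is *stable on $X$* if each mutable function has the same value in $P$ and $P'$ on every tuple with a component in $X$. We use the same words for models whose pre-models are so related. Both notions are symmetric in $P$ and $P'$.

## 3 Frame Reasoning with Hybrid Models

We first solve the support equations explicitly, then prove the locality lemma, and then derive the theorem.

### 3.1 Supports as Reachability

Let $G_P$ be the directed graph on instances with an edge from each instance to each of its children.

**Proposition 1.** *The least solution of (1) is*

$$
S(p)=\bigcup\{\,\mathit{rd}_P(q) : q \text{ is reachable from } p \text{ in } G_P \text{ in zero or more steps}\,\}. \tag{2}
$$

*Proof.* This map solves (1), since a path from $p$ is either empty or continues from a child of $p$. Any solution $T$ satisfies $T(p)\supseteq\dots\supseteq T(q)\supseteq\mathit{rd}_P(q)$ along each path from $p$ to $q$, so $T(p)\supseteq S(p)$. ∎

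As one expects, only free variables matter. Call $(e,\nu)$ and $(e,\nu')$ *twins* if $\nu$ and $\nu'$ agree on the free variables of $e$. Twins have the same reads, and by Figure 1 each child of one is a twin of a child of the other. By (2), twins have the same support. In a frame model we can therefore define the *support of a fact* $R(\bar u)$ to be $S(\rho_R,\nu)$, for any $\nu$ with $\nu(\bar x)=\bar u$.

### 3.2 A Locality Lemma

Fix a frame model $M=(P,S,I)$ and a set $X$ of locations. An instance or fact is *safe* (for $M$) if its support in $M$ is contained in $X$. Equation (1) gives at once:

$$
\text{the children of a safe instance are safe, and its reads lie in } X. \tag{3}
$$

**Lemma 2 (Locality).** *Let $N=(P',T,J)$ be any model, not necessarily a frame model, such that*

- *(a) $P'$ is a mutation of $P$ that is stable on $X$;*
- *(b) $T$ and $S$ agree on safe instances;*
- *(c) $J$ and $I$ contain the same safe facts.*

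*Then every safe instance has the same value in $N$ as in $M$.*

*Proof.* Let $(e,\nu)$ be safe. We use induction on $e$, for all $\nu$ at once. Children are taken in $G_P$. By (3), the induction hypothesis applies to every child whose expression is a proper subexpression of $e$.

*Supports.* If $e=\mathit{Sp}(e')$, then the child $(e',\nu)$ is safe. The two values are $S(e',\nu)$ and $T(e',\nu)$, which are equal by (b).

*Applications.* If $e$ is $f(\bar t)$ or $R(\bar t)$, then the arguments are children, so they have the same values $\bar u$ in both models. It remains to see that the models interpret the symbol alike at $\bar u$.

- Non-mutable functions and ordinary relations are unchanged, by (a).
- If $f$ is mutable, then $\bar u$ has a location component. This component is a read, so it lies in $X$ by (3), and (a) applies.
- If $R$ is inductive, then the child $(\rho_R,\nu[\bar x\leftarrow\bar u])$ is safe. So $R(\bar u)$ is a safe fact, and (c) applies.

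*Guarded constructs.* If $e$ is an $\mathit{ite}$ or an existential formula, then the guard instances are children, so they have the same truth values in both models. Both models therefore select the same branch, or the same set of candidates for the quantified variable. The selected instances of the branch or body are children too, so their values agree.

*All other constructs.* Constants, variables, $\top$, and $\bot$ have the same value in both models. The value of an equality, conjunction, or negation is a fixed function of the values of its immediate subexpressions, which are children. ∎

### 3.3 The Frame Theorem

We would like to take $N$ to be the mutated frame model, so we must establish (b) and (c) for it. The lemma itself supplies both when applied to hybrid models. The next example motivates the hybrid used for (c).

**Example 3.** Let $\mathit{next}$ be mutable, and define

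$$
\mathit{list}(x):=\mathit{ite}\big(x=\mathit{nil}:\top,\ \exists z: z=\mathit{next}(x).\ \mathit{list}(z)\wedge x\notin\mathit{Sp}(\mathit{list}(z))\big).
$$

Take locations $\mathit{nil},a,b$ with $\mathit{next}(a)=\mathit{nil}$ and $\mathit{next}(b)=b$, and let $X=\{a\}$. Then $I=\{\mathit{list}(\mathit{nil}),\mathit{list}(a)\}$. If we redirect $b$ to $\mathit{nil}$, the definition derives $\mathit{list}(b)$, so $I$ is no longer closed under it. But $\mathit{list}(b)$ has support $\{b\}$ and is unsafe. Adding the unsafe facts to $I$ restores closure and changes nothing that a safe instance can observe. ∎

**Theorem 4 (Frame Theorem [7]).** *Let $M=(P,S,I)$ and $M'=(P',S',I')$ be frame models, where $M'$ is a mutation of $M$ that is stable on $X$. If $e$ is a formula or term and $\nu$ is an assignment with $S(e,\nu)\subseteq X$, then $(e,\nu)$ has the same value in $M$ and $M'$.*

*Proof.* We apply Lemma 2 three times.

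**Step 1: supports.** The model $(P',S,I)$ trivially satisfies (a)–(c). Let $p$ be safe. The children and reads of $p$ are determined by the values of certain guards and arguments. These are plain, and they are safe because they are children of $p$. By Lemma 2 they have the same values under $P$ and $P'$. Hence

$$
\mathit{ch}_{P'}(p)=\mathit{ch}_P(p)\quad\text{and}\quad\mathit{rd}_{P'}(p)=\mathit{rd}_P(p)\qquad\text{for all safe } p .
$$

By (3), the graphs $G_P$ and $G_{P'}$ therefore have the same paths from any safe $p$, with the same reads along them. So $S'(p)=S(p)$ by (2).

In particular, an instance that is safe for $M$ is safe for $M'$. Exchanging $M$ and $M'$ gives the converse. The two models thus have the same safe instances, and hence the same safe facts.

**Step 2: inductive relations.** Let $J=I\cup\{\text{unsafe facts}\}$ and $N=(P',S',J)$. This model satisfies (a) by assumption, (b) by Step 1, and (c) by construction. We claim that

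$$
\Phi_{P',S'}(J)\subseteq J .
$$

Suppose $N,\nu\models\rho_R$. If the fact $R(\nu(\bar x))$ is unsafe, it belongs to $J$. If it is safe, then so is $(\rho_R,\nu)$, and Lemma 2 gives $M,\nu\models\rho_R$. The fact then belongs to $\Phi_{P,S}(I)=I\subseteq J$. This proves the claim.

Tarski's theorem now gives $I'\subseteq J$, so every safe fact in $I'$ is in $I$. By Step 1, safety means the same for both models, so exchanging $M$ and $M'$ gives the converse.

**Step 3: all expressions.** By Steps 1 and 2, the model $M'$ itself satisfies (a)–(c). Lemma 2 with $N=M'$ is the statement of the theorem. ∎

## 4 Discussion

### 4.1 Comparison with the Original Proof

The proof in [7] relies on the construction of frame models by iterating two operators. It shows, by induction on the ordinal $\eta$, that the approximations $M_\eta$ and $M'_\eta$ agree on safe instances. Each stage contains an induction on expressions, and the case of $\mathit{Sp}(\varphi)$ opens a further induction on $\varphi$. Safety refers to the final model while evaluation takes place in an approximation, so the values of guards and arguments must repeatedly be transferred between the two.

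In an argument by stages, the ordinals cannot simply be replaced by natural numbers. If an ordinary relation $E$ is a strict well-order of type $\lambda$, then the FL definition $\mathit{acc}(x):=\neg\exists y:E(y,x).\,\neg\mathit{acc}(y)$ needs $\lambda$ stages.

Lemma 2 retains the first-order case analysis of the original proof, and the remaining layers disappear:

- There are no approximations, and hence no successor cases, limit cases, or transfers between stages.
- There is no second induction under $\mathit{Sp}$. That case is a lookup, and preservation of supports follows from the same lemma.
- The inductive relations are handled by checking that one explicitly given set is closed.

The work has not moved into Tarski's theorem. That theorem says nothing about supports or mutations, and [7] already needs it to define the semantics.

### 4.2 A Field-Sensitive Variant

Stability on $X$ forbids changing any field of a location in the support, even a field that is never read. A remark in [7] suggests obtaining finer supports by encoding field lookups with auxiliary pointers. The proof above gives this precision without an encoding.

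**Proposition 5.** *Let $M$ and $M'$ be frame models with pre-models $P$ and $P'$, where $P'$ is a mutation of $P$, and let $p$ be an instance. Suppose that, for every instance $(f(\bar t),\nu)$ reachable from $p$ in $G_P$, the two interpretations of $f$ agree on the value of $\bar t$ under $P$ and $\nu$. Then $p$ has the same value and the same support in $M$ and $M'$.*

*Proof.* Redefine an instance to be safe if it is a twin of an instance reachable from $p$. Call $R(\nu(\bar x))$ safe if $(\rho_R,\nu)$ is. Children of safe instances are still safe. The proof of Lemma 2 used $X$ only in the case of a mutable function, which the new hypothesis covers directly.

Step 1 now shows that the same instances are reachable from $p$ in both graphs, with the same supports and the same arguments to mutable functions. Both safety and the hypothesis are therefore symmetric in $M$ and $M'$. Steps 2 and 3 apply unchanged. ∎

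## 5 Related Work

The logic and Theorem 4 are due to Murali et al. [7], and theirs is the only earlier proof of the theorem that we know. They also introduced the semantics in which supports and inductive relations are interpreted arbitrarily, as a step toward defining frame models. Our hybrids are models in that sense. Later work [6] develops automated verification for a fragment of FL, building on the semantics of [7].

Agreement properties like Lemma 2 are standard in logics with explicit footprints, such as region logic [1]. The conclusion of Step 1, that a support is unaffected by changes outside itself, corresponds to self-framing in the theory of dynamic frames [4]. Bobot and Filliâtre [2] derive footprints from inductive predicates, for a more restricted language than FL.

The idea that a dependency-closed part of a recursive definition can be solved on its own is familiar from the splitting of logic programs [5]. Vennekens, Gilis, and Denecker [11] develop it for operators on product lattices, and Denecker and Ternovska [3] use dependencies between ground atoms to decompose inductive definitions. Steps 1 and 2 are instances of this idea, although we use none of those results. Bounding a least fixpoint by a closed set is Park's fixpoint induction [8], and our set $J$ expresses the induction hypothesis "if the fact is safe, then it holds in $M$."

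We claim no novelty for these general techniques. Our contribution is the choice of hybrid models, which lets a single recursion-free lemma establish its own hypotheses for both fixpoints of FL.

## 6 Conclusions

The Frame Theorem follows from three observations. Evaluating a safe instance consults only safe entries of a model. Supports are given by reachability in a graph whose safe part a mutation does not change. Finally, the old inductive facts, together with all unsafe facts, are closed under the mutated definitions. None of these requires following the construction of a fixpoint.
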